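\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[totalwidth=450pt, totalheight=650pt]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Exp}{\mathrm{Exp}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\title{The conjectures of Stein and Zygmund on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the singular Radon transform
\[
f\mapsto \mathrm{p.v.}\int_{-r}^{r} f\big(\Exp_p(tv(p))\big)\,\frac{dt}{t}
\]
along the geodesics of a $C^\infty$ metric in the directions of a vector field $v$, together with the corresponding averages. On a surface, we show that the transform is locally bounded on $L^2$ for every Lipschitz unit field, by reduction to the recent theorem for the Euclidean plane. In every dimension $n\ge3$, we show that the Riemannian forms of the conjectures of Stein and Zygmund are false, even for smooth $v$ and bounded $f$. The same example shows that the finite type condition cannot be removed from the theorem of Stein and Street on exponentials of vector fields, and that the strong differentiation theorem fails for a smooth frame on $\R^3$. For $n\geq 3$, the differentiation theorems hold throughout a Denjoy--Carleman class exactly when the class is quasi-analytic.
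\end{abstract}

\section{Introduction}
Let $g$ be a $C^\infty$ Riemannian metric on an open subset of $\R^n$, let $v$ be a vector field, and put $\gamma_t(p)=\Exp_p(tv(p))$. This paper concerns the operators
\begin{equation}\label{EqnOps}
H_{\epsilon,r}f(p)=\int_{\epsilon<|t|<r}f(\gamma_t(p))\,\frac{dt}{t},\qquad
A_\delta f(p)=\frac1{|Q_\delta|}\int_{Q_\delta}f(\gamma_t(p))\,dt,
\end{equation}
where $Q_\delta=[-\delta,\delta]$. We use the same notation for other families $\gamma$. If $t\in\R^\nu$, then $Q_\delta=\prod[-\delta_i,\delta_i]$, and $\delta\to0$ means $\max\delta_i\to0$.

Suppose $g$ is Euclidean and $v$ is a Lipschitz unit field. Zygmund's conjecture is the statement that $A_\delta f\to f$ almost everywhere for $f\in L^2$. Stein's conjecture is the statement that $H_{\epsilon,r}$ is of weak type $(2,2)$ for small $r$, uniformly in $\epsilon$. See \cite{LL} for the history.

Two general positive results are our starting point. The first is for real analytic data. Extending a planar theorem of Bourgain \cite{Bo}, Stein and Street \cite{SS,SS3} proved $L^q$ bounds, $1<q<\infty$, for every real analytic $\gamma$. This covers real analytic $g$ and $v$ in all dimensions. The second is the $L^2$ bound for $H_{\epsilon,r}$ for Lipschitz fields in the Euclidean plane. It is proved in the recent preprint \cite{OAI}, which follows work of Lacey and Li \cite{LL} and of Bateman and Thiele \cite{BT}.

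For $C^\infty$ data, the theory of \cite{CNSW,SS,St,SS2} assumes a finite type condition. Some hypothesis is needed for arbitrary smooth families, because of the infinitely flat plane curves discussed in \cite{SW}. Those examples are made by prescribing the curves. They say nothing about geodesics, or about exponentials of finitely many vector fields, where the curves are determined by a differential equation. Our aim is to decide whether smoothness is enough for these families.

\subsection{Statement of main results}
We begin with surfaces.

\begin{thm}\label{ThmSurface}
Let $g$ be a $C^\infty$ metric and $v$ a Lipschitz unit vector field near $p_0\in\R^2$. There are a neighborhood $U$ of $p_0$ and constants $r_0,C>0$ such that
\[
\|H_{\epsilon,r}f\|_{L^2(U)}\le C\|f\|_{L^2},\qquad 0<\epsilon<r\le r_0.
\]
\end{thm}

To state what happens in higher dimensions, fix a sequence $M_k=k!\,m_k$. We assume that $1=m_0\le m_1\le\cdots$ is logarithmically convex and that $m_{k+1}\le C^{k+1}m_k$. The Denjoy--Carleman class $C^M$ consists of the smooth functions which satisfy $|\partial^\alpha F|\le CR^{|\alpha|}M_{|\alpha|}$ on each compact set, for some $C,R$. It is \emph{quasi-analytic} if its germs are determined by their Taylor series. This happens exactly when $\sum M_k/M_{k+1}=\infty$. Put
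\[
\|F\|_M=\sup_\alpha\frac{\|\partial^\alpha F\|_\infty}{4^{|\alpha|}M_{|\alpha|}}.
\]
A reader interested only in $C^\infty$ may take $M_k=k!^2$.

Write $p=(x,y,z)\in\R^3$. Given $a\in C_0^\infty(\R^2)$, set
\begin{equation}\label{EqnFrame}
X=\partial_x+a(x,y)\partial_z,\quad Y=\partial_y,\quad Z=\partial_z,\qquad g=dx^2+dy^2+(dz-a\,dx)^2.
\end{equation}
The frame $X,Y,Z$ is orthonormal for $g$. We consider three families:
\begin{itemize}
\item[(G)] $\gamma_t(p)=\Exp_p(tv(p))$, where $v=\partial_x+x\partial_y$;
\item[(P)] $\gamma_t(p)=\exp(tX+t^2Y)p$;
\item[(S)] $\gamma_t(p)=\exp(t_1X+t_2Y+t_3Z)p$.
\end{itemize}

\begin{thm}\label{ThmCounter}
Suppose $C^M$ is not quasi-analytic, and let $0<\varepsilon<1/100$. There are $a\in C_0^\infty(\R^2)$ with $\|a\|_M\le\varepsilon$, and a compact set $K\subset[0,1]^3$ with $|K|>1-\varepsilon$, such that the following hold.
\begin{enumerate}[(i)]
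\item There are open sets $E\subset\R^3$ of arbitrarily small measure such that, for each of the three families,
\[
\limsup_{\delta\to0}A_\delta\one_E(p)=1\quad\text{for every }p\in K.
\]
\item For each of (G) and (P), every $0<r\le1/2$ and every $N$, there is $f\in C_0^\infty((-2,3)^3)$ with $|f|\le1$ and
\[
\Big|\lim_{\epsilon\to0}H_{\epsilon,r}f(p)\Big|\ge N\quad\text{for every }p\in K.
\]
\item For each of (G) and (P), there is a continuous, compactly supported $f$ such that $\sup_{0<\epsilon<r}|H_{\epsilon,r}f(p)|=\infty$ for every $p\in K$ and $0<r\le 1/2$.
\end{enumerate}
\end{thm}

By (i), differentiation fails for $\one_E$ on $K\setminus E$. By (i) and (ii), neither the maximal functions nor the Hilbert transforms are of weak type $(q,q)$ for any $q<\infty$. Replacing $v$ by $v/|v|_g$ only rescales $t$ at each point by a bounded factor, and does not affect these conclusions. Taking the product with $\R^{n-3}$ gives examples in every dimension $n\ge3$. Thus \emph{Stein's conjecture holds locally on all smooth Riemannian surfaces, and fails on some smooth Riemannian manifold of each higher dimension.}

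The regularity in Theorem \ref{ThmCounter} cannot be improved.

\begin{thm}\label{ThmClass}
Let $n\ge3$. The following are equivalent.
\begin{enumerate}[(a)]
\item $C^M$ is quasi-analytic.
\item For every metric and vector field of class $C^M$ on an open subset of $\R^n$, the geodesic averages satisfy $A_\delta f\to f$ almost everywhere, for all $f\in L^q_{\mathrm{loc}}$, $q>1$.
\item The same holds for the $n$-parameter averages along $\exp(t_1X_1+\cdots+t_nX_n)p$, for every frame $X_1,\dots,X_n$ of class $C^M$.
\end{enumerate}
The equivalence remains true if (b) and (c) are required only for indicator functions.
\end{thm}

\begin{rmk}
Theorem \ref{ThmSurface} uses the main result of the preprint \cite{OAI}, stated below as Theorem \ref{ThmFlat}. Theorems \ref{ThmCounter} and \ref{ThmClass} do not use it. We do not settle either conjecture for \emph{straight lines} in $\R^n$, $n\ge3$, and we do not treat the maximal function on surfaces.
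\end{rmk}

\begin{rmk}
The families (P) and (S) involve only pure powers in the sense of \cite{SS}, so the algebraic condition of that paper holds trivially. Working near a density point of $K$, we see that the finite type condition cannot be omitted from \cite[Theorem 1.1]{SS}, even with one parameter and two vector fields. The family (S) shows that the strong maximal theorem of Christ \cite{Ch}, extended to real analytic vector fields in \cite[Theorem 2.4]{SS}, has no analogue for smooth frames. The necessity of the algebraic condition is a different question, studied by Zhang \cite{Zh}.
\end{rmk}

\begin{rmk}
The closest precedent for Theorem \ref{ThmCounter} that we know of is due to Minicozzi and Sogge \cite{MS}. They showed that Nikodym maximal estimates deteriorate under small smooth perturbations of the Euclidean metric when $n\ge3$. There the direction may depend arbitrarily on the point, whereas here it is given by a polynomial vector field. Our curves will imitate a staircase, and the reason that staircases cause divergence is familiar from flat curves \cite{SW} and from moving averages \cite{BJR}. Lemma \ref{LemWall}, which prescribes line integrals separately in each direction, is similar in spirit to Falconer's theorem on prescribed projections \cite{Fa}.
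\end{rmk}

\section{When $\gamma$ is quasi-analytic}
In this section we deduce Theorem \ref{ThmClass} from Theorem \ref{ThmCounter} and two known results. Under either of the following hypotheses at a point, the operator $f\mapsto\sup_{\delta\text{ small}}A_\delta|f|$ is bounded on $L^q$, $1<q<\infty$, near that point. Consequently $A_\delta f\to f$ almost everywhere there.
\begin{itemize}
\item (\cite{CNSW}; for this formulation see \cite[Section 9]{SS}.) Here $t\in\R$, $\gamma$ is smooth, and $\gamma_0$ is the identity. Expand $V_t=(\partial_t\gamma_t)\circ\gamma_t^{-1}\sim\sum t^jV^{(j)}$. The hypothesis is that the $V^{(j)}$ and their iterated brackets span the tangent space.
\item (\cite[Theorem 1.1]{SS}, \cite{SS2}.) Here $\gamma_t=\exp(\sum t_iX_i)$. The degree of $X_i$ is the $i$th unit vector of $\N^n$, and degrees add under brackets. The hypothesis is the finite type condition: there is a finite set $\mathcal F$ of iterated brackets such that, near the point, every iterated bracket of degree $d$ is a $C^\infty$ combination of members of $\mathcal F$ of degree $\le d$ (coordinatewise).
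\end{itemize}

\begin{proof}[Proof of Theorem \ref{ThmClass}]
If (a) fails, then (b) and (c) fail for an indicator function, by Theorem \ref{ThmCounter}(i). Assume (a), and work on a small ball $B$. The class $C^M$ is closed under differentiation, composition, taking inverse maps, and solving differential equations \cite{BM,Ko}. A nonzero function of this class on $B$ vanishes to finite order at each point. Its zero set therefore lies in countably many smooth hypersurfaces, and is null.

To prove (c), let $\mathrm{rk}(d)$ be the largest rank, over all points of $B$, of the brackets of degree $\le d$. This function takes finitely many values. By Dickson's lemma, each of its level sets has finitely many minimal elements. For each such element $e$, choose $\mathrm{rk}(e)$ brackets of degree $\le e$ which are independent somewhere, and hence off a closed null set. Let $\mathcal F$ consist of all the chosen brackets.

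Given $d$, take a minimal $e\le d$ with $\mathrm{rk}(e)=\mathrm{rk}(d)$. Off the null sets, every bracket of degree $d$ lies in the span of the independent fields chosen for $e$, necessarily with smooth coefficients. So the finite type condition holds near almost every point, and (c) follows.

To prove (b), let $k$ be the largest rank on $B$ of the iterated brackets of the $V^{(j)}$. Choose brackets $Y_1,\dots,Y_k$ which are independent on an open set of full measure. On that set they span an involutive distribution. The minors of order $k+1$ of $(Y_1,\dots,Y_k,V_t)$ are of class $C^M$ and vanish to infinite order at $t=0$, so they vanish identically. Thus $V_t$ is tangent to the leaves, and $\gamma_t$ preserves them locally. If $k=0$, then $\gamma_t$ is the identity. Otherwise the restriction of $\gamma$ to each leaf satisfies the first hypothesis above. Applying it on almost every leaf and using Fubini's theorem gives (b).
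\end{proof}

\section{Surfaces and the Littlewood--Paley theory}\label{SecLP}
In this section and the next we prove Theorem \ref{ThmSurface}. The Euclidean input is the following.

\begin{thm}[\cite{OAI}]\label{ThmFlat}
There are absolute constants $c,C>0$ with the following property. If $v$ is a unit vector field on $\R^2$ with Lipschitz constant at most $L$, and $\gamma_t(p)=p+tv(p)$, then $\|H_{\epsilon,r}\|_{L^2\to L^2}\le C$ for $0<\epsilon<r\le c/L$.
\end{thm}

The bound in \cite{OAI} is uniform in the inner truncation, so smaller outer truncations are obtained by subtraction.

Choose coordinates $p=(s,z)$ with $p_0=0$ and with $v(0)$ a positive multiple of $\partial_s$. Near $0$, geodesics of small slope are the graphs of solutions of
\begin{equation}\label{EqnODE}
z''=F(s,z,z').
\end{equation}
After a modification away from the origin, we may assume that $F\in C_0^\infty(\R^3)$, and that the slope $u$ of $v$ is a Lipschitz function on $\R^2$ with $|u|\le1$. Implicit constants may depend on $g$, $F$ and $u$, and $r_0$ will be small in terms of them.

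Let $\ell_p$ be the solution of \eqref{EqnODE} with $\ell_p(s)=z$ and $\ell_p'(s)=u(p)$, and put
\[
U_tf(p)=f(s+t,\ell_p(s+t)).
\]
For small $t$, smooth dependence on the initial data gives
\begin{equation}\label{EqnBiLip}
\ell_p(s+t)=z+tu(p)+O(t^2),\qquad \partial_z\big[\ell_p(s+t)\big]=1+O(t).
\end{equation}
Hence $\|U_t\|_{L^2\to L^2}\le2$. Call an error \emph{admissible} if it is bounded pointwise by
\[
\int_{|t|\lesssim r_0}\kappa(t)\,|U_tG(p)|\,dt,\qquad \|\kappa\|_1\lesssim1,\quad\|G\|_2\lesssim\|f\|_2,
\]
with $\kappa$ independent of $p$. Such an error has $L^2$ norm $O(\|f\|_2)$.

\begin{rmk}\label{RmkParam}
Let $\tau=\tau_p(t)$ be a change of parameter with $\tau_p(0)=0$, $\tau_p'\approx1$ and $|\tau_p''|\lesssim1$. The measures $\one_{\epsilon<|\tau|<r}\,d\tau/\tau$ and $\one_{\epsilon<|t|<r}\,dt/t$ differ by
\[
O\big(\epsilon^{-1}\one_{|t|\lesssim\epsilon}+r^{-1}\one_{|t|\lesssim r}\big)\,dt.
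\]
So such a change produces an admissible error. In particular, Theorem \ref{ThmFlat} applies to lines parametrized as $(s+t,z+t\tilde u(s,z))$, with $\tilde u$ bounded and Lipschitz.
\end{rmk}

By this remark, it suffices to bound $H=\int_{\epsilon<|t|<r}U_t\,dt/t$ from $L^2(\R^2)$ to $L^2(\Sigma)$, where $\Sigma=\{|s|\le r_0\}$.

Let $I=\sum_{j\ge0}P_j$ be a smooth Littlewood--Paley decomposition in $z$. The multiplier of $P_0$ is supported in $|\xi|\le2$, and that of $P_j$ in $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\geq 1$. The next lemma is an $L^2$ version of a result of Di Plinio, Guo, Thiele and Zorin-Kranich \cite{DGTZ}. We include a proof.

\begin{lemma}\label{LemLP}
Let $\phi:\R\to\R$ be Lipschitz with $|\phi'-1|\le\mu\le1/4$, and let $Vf=f\circ\phi$. Then
\[
\Big\|\sum_{|k-j|\ge5}P_kVP_j\Big\|_{L^2\to L^2}\lesssim\mu.
\]
\end{lemma}

\begin{proof}
Suppose first that $k\ge j+5$. Let $\Pi$ and $\Pi'$ be the sharp projections onto $|\xi|\ge2^{k-1}$ and $|\xi|\le2^{j+1}$. The identity $\partial V=V\partial+(\phi'-1)V\partial$ gives
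\[
\|\Pi V\Pi'\|\le2^{j-k+2}\big(\|\Pi V\Pi'\|+2\mu\big).
\]
Hence $\|P_kVP_j\|\lesssim\mu2^{j-k}$. By almost orthogonality along each diagonal, the terms with $k\ge j+5$ sum to $O(\mu)$.

For the remaining terms we take adjoints. Write $V^*=(1+m)V'$, where $V'h=h\circ\phi^{-1}$ and $\|m\|_\infty\le2\mu$. The contribution of $V'$ is $O(\mu)$ by the preceding argument. For the contribution of $mV'$, put $G_j=V'\sum_{k\le j-5}P_kh$. It suffices to show that
\[
\sum_{j\ge5}\|P_j(mG_j)\|_2^2\lesssim\mu^2\|h\|_2^2.
\]
Minkowski's inequality gives $\|P_j(mG_j)-G_jP_jm\|_2\lesssim\mu2^{-j}\|G_j'\|_2$, and Plancherel's theorem gives $\sum_j4^{-j}\|G_j'\|_2^2\lesssim\|h\|_2^2$. By the Carleson embedding theorem,
\[
\sum_{j\ge5}\|G_jP_jm\|_2^2\lesssim\|m\|_\infty^2\int\sup_j\sup_{|z'-z|\le2^{-j}}|G_j(z')|^2\,dz.
\]
The supremum of $|G_j(z')|$ is controlled by the Hardy--Littlewood maximal function of $h$ at $\phi^{-1}(z)$. This completes the proof.
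\end{proof}

By \eqref{EqnBiLip}, the lemma applies to $U_t$ on each vertical line, with $\mu=O(|t|)$. Integrating against $dt/|t|$, we find that $H-\sum_{|k-j|\le4}P_kHP_j$ has norm $O(1)$. By almost orthogonality, Theorem \ref{ThmSurface} is reduced to
\begin{equation}\label{EqnAnnulus}
\|HP_j\|_{L^2(\R^2)\to L^2(\Sigma)}\lesssim1,\qquad\text{uniformly in }j,\epsilon,r.
\end{equation}

\section{The $L^2$ theorem}\label{SecL2}
We now prove \eqref{EqnAnnulus}. Let $f$ be a Schwartz function in the range of $P_j$, and put
\[
\lambda=2^j,\qquad w=\lambda^{-1/2}.
\]
We shall group the geodesics into tubes of width $w$, the scale of the second dyadic decomposition (see \cite{SSS}). Within one tube, geodesics agree with Jacobi fields up to $O(\lambda^{-1})$, and the graphs of Jacobi fields become straight lines in suitable coordinates.

Put $f^*(s,z)=\lambda^{-1}\sup_{|z'-z|\le C/\lambda}|\partial_zf(s,z')|$, with $C$ large. The Sobolev and Bernstein inequalities give $\|f^*\|_2\lesssim\|f\|_2$. Moreover,
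\begin{equation}\label{EqnMove}
|f(s,z')-f(s,z)|\le\lambda|z'-z|\,f^*(s,z)\qquad\text{if }|z'-z|\le C/\lambda.
\end{equation}
For $|t|\le w$, replace $\ell_p$ by its tangent line. By \eqref{EqnBiLip} and \eqref{EqnMove}, the error is admissible, with $\kappa(t)\approx\lambda|t|\one_{|t|\le w}$. Theorem \ref{ThmFlat} therefore bounds this part of $Hf$. From now on we may assume that $w\le\epsilon<r\le r_0$.

Let $k(t)=t^{-1}\one_{\epsilon<|t|<r}$. Fix $\phi\in C_0^\infty(-1,1)$ with $\int\phi=1$, and put $\phi_w=w^{-1}\phi(\cdot/w)$. The total variation of $k$ is $O(1/w)$, so $\|k-k*\phi_w\|_1\lesssim1$. Up to an admissible error, $Hf(p)$ thus equals
\begin{equation}\label{EqnSmoothed}
\iint k(t)\phi_w(\sigma)\,f\big(s+t+\sigma,\ell_p(s+t+\sigma)\big)\,d\sigma\,dt.
\end{equation}

For $T\in w\Z^2$ with $|T_2|\le3$, let $c_T$ be the solution of \eqref{EqnODE} with $(c_T(0),c_T'(0))=T$. Partition $\Sigma$ into measurable sets $\Sigma_T$ such that $|(\ell_p(0),\ell_p'(0))-T|\le w$ for $p\in\Sigma_T$. We use the following consequence of Gronwall's inequality. If $\zeta$ is the difference of two solutions of \eqref{EqnODE}, then on $[-3r_0,3r_0]$ the values of $|\zeta|+|\zeta'|$ are mutually comparable, and they control $|\zeta''|$ and $|\zeta'''|$.

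Let $p=(s,z)\in\Sigma_T$ and $\zeta=\ell_p-c_T$. Then $|\zeta|+|\zeta'|+|\zeta''|\lesssim w$. Up to an error $O(w^2)$, the function $\zeta$ solves the linearization of \eqref{EqnODE} along $c_T$,
\begin{equation}\label{EqnJacobi}
y''=\partial_2F(s,c_T,c_T')\,y+\partial_3F(s,c_T,c_T')\,y'.
\end{equation}
Let $y_p$ be the solution of \eqref{EqnJacobi} with the same Cauchy data as $\zeta$ at $s$, and let $\beta_p=\zeta'(s)$. Then $|y_p|,|\beta_p|\le C_1w$ and $|(\zeta-y_p)(s+t)|\lesssim w^2t^2$. For $|\sigma|\le w\le|t|\le r_0$ we obtain
\[
\ell_p(s+t+\sigma)=c_T(s+t+\sigma)+y_p(s+t)+\sigma\beta_p+O(w^2|t|).
\]
By \eqref{EqnMove}, dropping the last term changes \eqref{EqnSmoothed} by an admissible error.

Since $f$ is entire in $z$, we may expand in powers of $\sigma\beta_p$. Put $f_m=\lambda^{-m}\partial_z^mf$, defined by the Fourier transform for $m\ge-1$. Then $\|f_m\|_2\lesssim2^m\|f\|_2$. On $\Sigma_T$ the main term becomes
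\begin{equation}\label{EqnMain}
\sum_{m\ge0}\frac{(\beta_p/w)^m}{m!}\int k(t)\,G_{T,m}\big(s+t,y_p(s+t)\big)\,dt,
\end{equation}
where
\[
G_{T,m}(s,y)=\one_{|s|\le2r_0}\one_{|y|\le C_1w}\int\varrho^m\phi(\varrho)\,f_m\big(s+w\varrho,\,c_T(s+w\varrho)+y\big)\,d\varrho.
\]

\begin{lemma}\label{LemTube}
Uniformly in $T$,
\[
\Big\|\int k(t)\,G\big(s+t,y_p(s+t)\big)\,dt\Big\|_{L^2(\Sigma_T)}\lesssim\|G\|_2.
\]
\end{lemma}

\begin{proof}
Let $J_1,J_2$ solve \eqref{EqnJacobi} with Cauchy data $(1,0)$ and $(0,1)$ at $0$. On a fixed interval about $0$, both $J_1$ and the Wronskian $J_1J_2'-J_1'J_2$ are comparable to $1$. So for bounded $y$, the map
\[
\Theta(s,y)=\big(J_2(s)/J_1(s),\ y/J_1(s)\big)
\]
and its inverse have $C^2$ bounds independent of $T$. It sends the graph of $y_p$ to a straight line of slope
\[
\frac{J_1(s)\,(u(p)-c_T'(s))-J_1'(s)\,(z-c_T(s))}{J_1(s)J_2'(s)-J_1'(s)J_2(s)}.
\]
For $p\in\Sigma_T$, this slope is a bounded Lipschitz function of the point $\Theta(s,z-c_T(s))$, uniformly in $T$. Extend it to $\R^2$ with the same bounds. The lemma follows by applying Theorem \ref{ThmFlat} and Remark \ref{RmkParam} to $G\circ\Theta^{-1}$ and this field of lines.
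\end{proof}

\begin{lemma}\label{LemBessel}
$\sum_T\|G_{T,m}\|_2^2\lesssim4^m\|f\|_2^2$.
\end{lemma}

\begin{proof}
Fix $s$ with $|s|\le 2r_0$. For $l\in\Z$, let $\mathcal T_l$ be the set of $T$ with $lw\le c_T(s)<(l+1)w$, and put $\theta_T=c_T'(s)$. By the Gronwall estimate, any interval of length $w$ contains $\theta_T$ for only $O(1)$ indices $T\in\mathcal T_l$. In particular $\#\mathcal T_l\lesssim1/w$.

For $T\in\mathcal T_l$, the function $G_{T,m}(s,\cdot)$ uses $f_m$ only where $|z-lw|\lesssim w$. So we may replace $f_m$ by $\chi_lf_m$, where $\chi_l(z)=\chi(z/w-l)$ for a fixed $\chi\in C_0^\infty(\R)$. Put $e_T(\varrho)=\phi(\varrho)e^{i\xi c_T(s+w\varrho)}$. By Plancherel's theorem in $y$,
\begin{equation}\label{EqnPlanch}
\sum_{T\in\mathcal T_l}\|G_{T,m}(s,\cdot)\|_2^2\lesssim\int\sum_{T\in\mathcal T_l}\Big|\int_{-1}^1e_T(\varrho)\,\varrho^m\,\widehat{\chi_lf_m}(s+w\varrho,\xi)\,d\varrho\Big|^2d\xi.
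\end{equation}

Let $T,T'\in\mathcal T_l$ with $|\theta_T-\theta_{T'}|\ge w$. The first derivative of the phase of $e_T\overline{e_{T'}}$ has size comparable to $|\xi|w|\theta_T-\theta_{T'}|$. Its second and third derivatives are bounded by a constant times the same quantity. Two integrations by parts give
\[
|\langle e_T,e_{T'}\rangle|\lesssim\big(1+|\xi|w|\theta_T-\theta_{T'}|\big)^{-2}.
\]
By Schur's test, the Gram matrix of the $e_T$, $T\in\mathcal T_l$, has norm
\[
B(\xi)\lesssim\min\big(1+\lambda/|\xi|,\ 1/w\big).
\]
Thus \eqref{EqnPlanch} is at most a constant times $\int_{-1}^1\int B(\xi)|\widehat{\chi_lf_m}(s+w\varrho,\xi)|^2\,d\xi\,d\varrho$.

For $|\xi|\ge\lambda$ we have $B\lesssim1$. For $|\xi|<\lambda$, the identity $\lambda\chi_lf_m=\partial_z(\chi_lf_{m-1})-\chi_l'f_{m-1}$ gives
\[
B\,|\widehat{\chi_lf_m}|^2\lesssim|\widehat{\chi_lf_{m-1}}|^2+w^3|\widehat{\chi_l'f_{m-1}}|^2.
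\]
Since $\sum_l(|\chi_l|^2+w^2|\chi_l'|^2)\lesssim1$, summing in $l$ and integrating in $s$ yields the bound $C(\|f_m\|_2^2+\|f_{m-1}\|_2^2)$.
\end{proof}

The sets $\Sigma_T$ are disjoint. By the two lemmas, the $L^2(\Sigma)$ norm of \eqref{EqnMain} is
\[
\lesssim\sum_{m\ge0}\frac{C_1^m}{m!}\Big(\sum_T\|G_{T,m}\|_2^2\Big)^{1/2}\lesssim\|f\|_2.
\]
This proves \eqref{EqnAnnulus}, and with it Theorem \ref{ThmSurface}.

\section{Thin walls}
We turn to Theorem \ref{ThmCounter}, and assume from now on that $C^M$ is not quasi-analytic. For $b\in C_0^\infty(\R^2)$, put
\[
I_b(x,y,\theta,t)=\int_0^tb(x+s,y+\theta s)\,ds.
\]
For the frame \eqref{EqnFrame},
\begin{equation}\label{EqnLift}
\exp(tX+t\theta Y)(x,y,z)=\big(x+t,\ y+\theta t,\ z+I_a(x,y,\theta,t)\big).
\end{equation}

For fixed $\theta$, this curve is a geodesic of $g$. Indeed, write $\pi_x,\pi_y,\pi_z$ for the momenta. The Hamiltonian is $\frac12\big((\pi_x+a\pi_z)^2+\pi_y^2+\pi_z^2\big)$, and $\pi_z$ is conserved. When $\pi_z=0$, the momenta $\pi_x,\pi_y$ are constant and $(\dot x,\dot y,\dot z)=(\pi_x,\pi_y,a\pi_x)$.

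Hence all three families are given by \eqref{EqnLift}:
\begin{itemize}
\item In (G) we take $\theta=x$. This is valid at points where $a=0$, since there $v=X+xY$.
\item In (P) we take $\theta=t$.
\item In (S) we take $t=t_1$ and $\theta=t_2/t_1$, and add $t_3$ to the last coordinate. This is valid for $t_1\neq0$, since $Z$ commutes with $X$ and $Y$.
\end{itemize}

Given an integer $\lambda\ge1$ and $0<\eta\le1/100$, define the set of \emph{walls}
\[
W=\{x\in\R:\dist(x,\lambda^{-1}\Z)\le\eta/\lambda\}.
\]
By periodicity,
\begin{equation}\label{EqnWallMeasure}
|W\cap\mathcal I|\le4\eta|\mathcal I|\quad\text{for every interval }\mathcal I\text{ with }|\mathcal I|\ge1/\lambda.
\end{equation}
The key point is that the height gained in crossing a wall can be made an essentially arbitrary function of the slope $\theta$, independent of where the wall is crossed.

\begin{lemma}\label{LemWall}
Let $\Phi_j$, $j\in\Z$, be continuous real functions on $[-1,1]$. There is a real function $b$ with $\|b\|_M<\infty$, supported in $(W\times\R)\cap[-3,4]^2$, such that
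\[
\big|I_b(x,y,\theta,t)-\Phi_{\lfloor\lambda(x+t)\rfloor}(\theta)+\Phi_{\lfloor\lambda x\rfloor}(\theta)\big|\le\tfrac18
\]
whenever $(x,y)\in[0,1]^2$, $|\theta|\le1$, $|t|\le1/2$, and $x,x+t\notin W$.
\end{lemma}

\begin{proof}
There is a smooth $\varphi_0$, supported in $|x|<\eta/(2\lambda)$, with $\int\varphi_0=1$ and $|\varphi_0^{(k)}|\le C2^kM_k$ for all $k$. To obtain it, convolve the normalized indicators of centered intervals of lengths $\sigma$ and $\min(\sigma,M_{k-1}/M_k)$, $k\ge1$, with $\sigma$ small \cite[Theorem 1.3.5]{Ho}. Put $\varphi=\varphi_0*\varphi_0$ and $\chi=\one_{[-2,3]}*\varphi_0$.

By the Weierstrass theorem, there are real polynomials $R_j$ with $|R_j-\Phi_j|\le1/16$ on $[-1,1]$. Write $R_j-R_{j-1}=\sum_mc_{jm}\theta^m$, and define the finite sum
\[
b(x,y)=\chi(y)\sum_{-\lambda<j\le2\lambda}\ \sum_mc_{jm}\frac{(-1)^m}{m!}\,\varphi^{(m)}(x-j/\lambda)\,y^m.
\]
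We have $|\varphi^{(m+k)}|\le C_m2^kM_k$ and $|(\chi y^m)^{(l)}|\le C_m4^lM_l$. Since $M_kM_l\le M_{k+l}$, it follows that $\|b\|_M<\infty$.

On the segments in question, $\chi=1$. For any line $y=y_0+\theta x$, integrating by parts $m$ times gives
\[
\int\frac{(-1)^m}{m!}\,\varphi^{(m)}(x-j/\lambda)\,(y_0+\theta x)^m\,dx=\theta^m.
\]
So crossing the $j$th wall from left to right contributes $R_j(\theta)-R_{j-1}(\theta)$. Since $x,x+t\notin W$, every wall that is met is crossed completely. The sum telescopes to $R_{\lfloor\lambda(x+t)\rfloor}(\theta)-R_{\lfloor\lambda x\rfloor}(\theta)$.
\end{proof}

The function $b$ may be enormous. This does no harm, because $I_b$ is linear in $b$. We shall multiply $b$ by a tiny constant and test against functions that vary on the same tiny scale in $z$.

\section{Auxiliary functions}
We now use one set of walls to make the curves follow a staircase. Let $\Psi_b(x,y,t)$ denote
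\[
I_b(x,y,x,t)\ \text{ in case (G)},\qquad I_b(x,y,t,t)\ \text{ in case (P)},\qquad I_b(x,y,t_2/t_1,t_1)\ \text{ in case (S)}.
\]
In the last case $t=(t_1,t_2)$. The variable $t_3$ is restored in Section \ref{SecCompletion}.

\begin{prop}\label{PropStair}
Fix one of the three cases, and let $0<\tau\le1/2$, $0<\eta\le1/100$, and an integer $J\geq 1$ be given. There is $\rho\in(0,\tau)$ such that, for every sufficiently large $\lambda$, some function $b$ from Lemma \ref{LemWall} has the following properties for all $(x,y)\in[0,1]^2$ with $x\notin W$.
\begin{enumerate}[(a)]
\item For each $m\in\{1,\dots,J\}$ there is a box $Q_\delta$, with all $\delta_i\le\tau$, such that $|\Psi_b(x,y,t)-m|\le1/2$ for all $t\in Q_\delta$ outside a set of measure at most $8\eta|Q_\delta|$.
\item In cases (G) and (P), we have $|\Psi_b(x,y,t)-\sgn t|\le3/8$ whenever $4/\lambda\le|t|\le\rho$ and $x+t\notin W$.
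\end{enumerate}
\end{prop}

\begin{proof}
\emph{Cases (G) and (P).} Put $r_m=\tau\eta^{2m}$ and $\rho=\eta^2r_J$. Choose a Lipschitz function $\psi_0$, independent of $\lambda$, which vanishes for $|t|\le4\rho$ and equals $m$ for $\eta r_m\le|t|\le r_m$, $1\le m\le J$. Choose a continuous $\psi_1$ which equals $\sgn t$ for $2/\lambda\le|t|\le2\rho$, and vanishes for $|t|\le1/\lambda$ and for $|t|\ge4\rho$. Put $\psi=\psi_0+\psi_1$.

In case (G), take $\Phi_j(\theta)=\psi(j/\lambda-\theta)$. At $\theta=x$ we have $\Phi_{\lfloor\lambda x\rfloor}(x)=0$. So for $x+t\notin W$,
\[
|\Psi_b(x,y,t)-\psi(t')|\le\tfrac18\qquad\text{for some $t'$ with }|t'-t|<1/\lambda.
\]
In case (P), take $\Phi_j(\theta)=j\psi(\theta)/(\lambda\theta)$, which is continuous because $\psi$ vanishes near $0$. At $\theta=t$ we obtain, for $x+t\notin W$,
\[
|\Psi_b(x,y,t)-\psi(t)|\le\tfrac18+\frac{|\psi(t)|}{\lambda|t|}.
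\]
For large $\lambda$, either inequality gives (b). Either one also gives $|\Psi_b-m|\le1/2$ when $\eta r_m\le|t|\le r_m$ and $x+t\notin W$. By \eqref{EqnWallMeasure}, (a) holds with $\delta=r_m$.

\emph{Case (S).} Take $\rho=\tau/2$ and $L=\lceil1/\eta\rceil$. Number the pairs $(l,m)\in(\Z/L\Z)\times\{1,\dots,J\}$ by distinct positive integers $k=k(l,m)$. The closed sets
\[
\Theta_k=\{\theta:\eta^{4k+2}\le|\theta|\le\eta^{4k}\}
\]
are disjoint. Choose continuous $\Phi_j$ which, on $\Theta_{k(l,m)}$, equal $-m$ if $j\equiv l\pmod L$ and equal $0$ otherwise.

Given $x$ and $m$, let $l\equiv\lfloor\lambda x\rfloor$, $k=k(l,m)$ and $\delta=(\tau,\tau\eta^{4k+1})$. If $t\in Q_\delta$ and $|t_i|\ge\eta\delta_i$ for $i=1,2$, then $t_2/t_1\in\Theta_k$. If also $x+t_1\notin W$ and $\lfloor\lambda(x+t_1)\rfloor\not\equiv l$, then Lemma \ref{LemWall} gives $|\Psi_b-m|\le1/8$. For large $\lambda$, these three restrictions remove proportions at most $2\eta$, $4\eta$ and $2\eta$ of $Q_\delta$.
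\end{proof}

\section{Completion of the proof}\label{SecCompletion}
We prove Theorem \ref{ThmCounter} by superposing infinitely many sets of walls. In cases (G) and (P), $t_1$ stands for $t$.

\begin{step}[Construction of $a$ and $K$]
Assign the three cases to the integers $n\ge1$ cyclically. Put
\[
\eta_n=\varepsilon2^{-n-3},\qquad J_n=2^n,\qquad\tau_0=\tfrac12,\qquad L_0=1.
\]
At stage $n$, apply Proposition \ref{PropStair}, in the case assigned to $n$, with $(\tau,\eta,J)=(\tau_{n-1},\eta_n,J_n)$. This gives $\rho_n$. Choose $\lambda_n$ large enough for the proposition, and so large that $L_n=\log(\rho_n\lambda_n/4)$ satisfies
\begin{equation}\label{EqnLn}
L_n\ge4\log\frac4{\eta_n\rho_n},\qquad L_n^{1/2}\ge2^nL_{n-1}.
\end{equation}
We obtain walls $W_n$ and a function $b_n$. Put $\tau_n=\eta_n/\lambda_n$. Then $\tau_n<4/\lambda_n<\rho_n<\tau_{n-1}$ and $\tau_n\to0$.

Next choose $1=h_0\ge h_1\ge\cdots>0$ such that
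\[
J_nh_n\le1,\qquad h_n\|b_n\|_M\le\varepsilon2^{-n}h_{n-1}.
\]
Define $a=\sum_nh_nb_n$ and $K=K_0\times[0,1]^2$, where
\[
K_0=\{x\in[0,1]:\dist(x,\lambda_n^{-1}\Z)\ge3\tau_n\text{ for all }n\}.
\]
Then $a\in C_0^\infty(\R^2)$, $\|a\|_M\le\varepsilon$, and $|K|\ge1-6\sum\eta_n>1-\varepsilon$. Also $a=0$ on $K_0\times\R$, so \eqref{EqnLift} describes all three families at points of $K$.

Let $p\in K$. If $|t_1|\le\tau_n$, the segment from $x$ to $x+t_1$ misses $W_n$, so $\Psi_{b_n}=0$. Moreover $\sum_{j>n}h_j\|b_j\|_\infty\le h_n/8$. Hence, in each of the three cases and for every $n$,
\begin{align}
|\Psi_a-h_n\Psi_{b_n}|&\le h_n|t_1|/8&&\text{if }|t_1|\le\tau_{n-1},\label{EqnOneGen}\\
|\Psi_a|&\le h_n|t_1|/8&&\text{if }|t_1|\le\tau_n.\label{EqnNoGen}
\end{align}
\end{step}

\begin{step}[Proof of (i)]
Let
\[
E_n=\{p\in(-2,3)^3:\dist(z,J_nh_n\Z)<2h_n\},\qquad E=\bigcup_{n\ge n_0}E_n.
\]
Since $J_nh_n\le1$, we have $|E_n|\lesssim2^{-n}$, and so $|E|\lesssim2^{-n_0}$.

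Fix one of the families, a point $p\in K$, and a stage $n\ge n_0$ assigned to that family. Choose $m\in\{1,\dots,J_n\}$ with $\dist(z+mh_n,J_nh_n\Z)\le h_n/2$. Take the box given by Proposition \ref{PropStair}(a). In case (S), add the side $\delta_3=h_n/2$.

Outside a proportion $8\eta_n$ of this box, \eqref{EqnOneGen} shows that the last coordinate of $\gamma_t(p)$ lies within
\[
\big(\tfrac12+\tfrac12+\tfrac18+\tfrac12\big)h_n<2h_n
\]
of $J_nh_n\Z$. Thus $A_\delta\one_E(p)\ge1-8\eta_n$. As $n\to\infty$ we have $\delta\to0$, which proves (i).
\end{step}

\begin{step}[Proof of (ii)]
Fix case (G) or (P), and let $\mathcal N$ be the set of stages assigned to it. Choose $\omega\in C_0^\infty((-2,3)^3)$ with $0\le\omega\le1$ and $\omega=1$ on $[-1,2]^3$. Put $f_n(p)=\omega(p)e^{i\pi z/(2h_n)}$. For $p\in K$ and $|t|\le1/2$,
\[
f_n(\gamma_t(p))=f_n(p)\,e^{i\pi\Psi_a/(2h_n)},\qquad|f_n(p)|=1.
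\]

Let $n\in\mathcal N$ and $\Omega_n=\{4/\lambda_n<|t|<\rho_n\}$. This set has measure $2L_n$ with respect to $dt/|t|$. Applying \eqref{EqnWallMeasure} on dyadic intervals, we see that the part where $x+t\in W_n$ has measure at most
\[
8\eta_n(1+L_n/\log2)\le L_n/5.
\]
On the rest of $\Omega_n$, Proposition \ref{PropStair}(b) and \eqref{EqnOneGen} give $|\Psi_a/h_n-\sgn t|\le1/2$. There we have $\sgn(t)\sin(\pi\Psi_a/(2h_n))\ge0.7$. Taking imaginary parts,
\begin{equation}\label{EqnPlateau}
\Big|\int_{\Omega_n}f_n(\gamma_t(p))\,\frac{dt}t\Big|\ge0.7\cdot\frac{9L_n}5-\frac{L_n}5\ge L_n.
\end{equation}

Take $n$ so large that $\rho_n<r$. By \eqref{EqnNoGen}, the principal value over $|t|\le\tau_n$ has modulus at most $1$. By \eqref{EqnLn}, the ranges $\tau_n<|t|\le4/\lambda_n$ and $\rho_n\le|t|<r$ contribute at most $L_n/2$ together. Hence
\[
\Big|\lim_{\epsilon\to0}H_{\epsilon,r}f_n(p)\Big|\ge L_n/2-1\qquad\text{for every }p\in K.
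\]
Since $L_n\to\infty$, this proves (ii).
\end{step}

\begin{step}[Proof of (iii)]
The series $f=\sum_{j\in\mathcal N}L_j^{-1/2}f_j$ converges uniformly. For $n\in\mathcal N$ and $p\in K$, consider the integral of $f(\gamma_t(p))$ against $dt/t$ over $\Omega_n$.

The term $j=n$ has modulus at least $L_n^{1/2}$, by \eqref{EqnPlateau}. If $j<n$, then $\Omega_n\subset[-\tau_j,\tau_j]$. By \eqref{EqnNoGen} and the symmetry of $\Omega_n$, the $j$th term then has modulus at most $L_j^{-1/2}\le2^{-j}$. The terms with $j>n$ contribute at most $2L_n\sum_{j>n}L_j^{-1/2}\le1$, by \eqref{EqnLn}. Therefore, for large $n\in\mathcal N$,
\[
|H_{4/\lambda_n,r}f(p)-H_{\rho_n,r}f(p)|\ge L_n^{1/2}-2.
\]
This proves (iii), and completes the proof of Theorem \ref{ThmCounter}.
\end{step}

\section{More general results}
The proof of Theorem \ref{ThmSurface} uses the metric only through the equation \eqref{EqnODE}. It therefore applies to the solution curves of any smooth second order equation in the plane, with Lipschitz initial slope. This includes Finsler geodesics and magnetic trajectories.

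The example of Theorem \ref{ThmCounter} is local. Multiplying $a$ by a cutoff in $z$, equal to $1$ on $[-2,3]$, does not change the curves used in the proof, and makes the metric Euclidean outside a compact set. The same can be done after taking the product with $\R^{n-3}$. Hence every smooth manifold of dimension at least three carries a smooth metric and a smooth vector field for which differentiation along geodesics fails for an indicator function.

\begin{rmk}
Dimension three is also the smallest possible for (S). A smooth frame in the plane has the form $\alpha\partial_s$, $\beta\partial_z$ in suitable local coordinates. The image of $Q_\delta$ under its exponential map then lies in a coordinate rectangle with sides $O(\delta_1)$ and $O(\delta_2)$, and the Jacobian of that map is bounded below. So $A_\delta|f|$ is dominated by the classical strong maximal function.
\end{rmk}

\begin{rmk}
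The two halves of the paper meet at Lemma \ref{LemBessel}. On a surface, a covector annihilates a single tangent direction, and this is why different tubes are almost orthogonal. In $\R^3$, the covector $dz$ annihilates the directions $(1,\theta,0)$ for all $\theta$. A function of $z$ thus interacts with geodesics of every slope, and Lemma \ref{LemWall} lets the metric treat each slope differently. That lemma depends on the height being an integral along the curve, and we know of no substitute for it in the case of straight lines.
\end{rmk}

\end{document}
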